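\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}

\title[The range of validity of Brudnyi's conjectures]
{The Range of Validity of Brudnyi's Compactness Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Xu recently showed that the Kolmogorov--Riesz criterion can fail in
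a translation-invariant quasi-Banach lattice. We determine exactly between
which rearrangement-invariant spaces such lattices occur. The criterion holds
in every lattice lying locally between $E$ and $F$ if and only if there is $K$
such that $f^*(t^{1/K})\in E$ for all $f\in F$. It holds in every quasi-Banach
lattice that locally contains some $L^q$, $q<\infty$, and this assumption is
optimal. Our counterexamples have the Fatou property and, for Banach spaces $E$
and $F$, are $p$-normable for all $p<1$. Whenever there is a counterexample
between $E$ and $F$, no Borel condition characterizes the intermediate lattices
in which the criterion holds.
\end{abstract}

\maketitle

\section{Introduction}

By the Kolmogorov--Riesz theorem, a subset $\Sigma$ of $X=L^p(\R^d)$,
$1\le p<\infty$, is precompact exactly when it is bounded and
\begin{equation}\label{eq:KR}
 \lim_{h\to0}\sup_{f\in\Sigma}\|\tau_hf-f\|_X=0,\qquad
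 \lim_{R\to\infty}\sup_{f\in\Sigma}\|f\one_{\{|x|>R\}}\|_X=0,
\end{equation}
where $\tau_hf:=f(\cdot+h)$; see \cite{HH}. The first condition is called
\emph{equicontinuity}. We say that an $F$-lattice $X$ on $\R^d$ has the
\emph{Kolmogorov--Riesz property} if all its bounded subsets satisfying
\eqref{eq:KR} are precompact.

Brudnyi \cite{Brudnyi} introduced the class $\cL$ of translation-invariant
$F$-lattices with absolutely continuous $F$-norm. His Conjectures~2.5 and~2.11
amount to the Kolmogorov--Riesz property for all members of $\cL$ and for its
quasi-Banach members, respectively. He obtained positive results for Banach
lattices, Orlicz classes and Marcinkiewicz--Lorentz spaces. Caetano,
Gogatishvili and Opic \cite{CGO} and Guo and Zhao \cite{GZ} treated spaces with
the Fatou property for which $\||f|^{1/b}\|^b$ is a norm for some $b>0$.
Symmetric spaces on the noncommutative torus were studied in \cite{HNSZ}.

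Huang and Xu \cite[Theorem~1.1]{HX} disproved both conjectures by means of a
$1/2$-Banach lattice on $\R$ without the Fatou property. Their example raises
two questions. How close to a classical space can a counterexample be? Can the
lattices with the Kolmogorov--Riesz property be characterized? We give a
complete answer to the first in terms of rearrangement-invariant (r.i.) spaces,
and show that the second has no answer of Borel complexity.

Let $E\subseteq F$ be r.i.\ quasi-Banach spaces on $(0,1)$; as usual, these are
assumed to have the Fatou property. For a function $f$ on $\R^d$ with
nonincreasing rearrangement $f^*$, put $\|f\|_E:=\|f^*|_{(0,1)}\|_E$. A lattice
$X$ on $\R^d$ \emph{lies between $E$ and $F$} if
\[
 \|f\|_E<\infty\ \Longrightarrow\ f\in X\ \Longrightarrow\ \|f\|_F<\infty
\]
for all $f$ with bounded support. If the first implication holds, we say that
$X$ \emph{contains $E$ locally}. The decisive condition on the pair $(E,F)$ is
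the following:
\begin{equation}\label{eq:P}
 \text{there is $K\in\N$ such that $t\mapsto f^*(t^{1/K})$ belongs to $E$
 for every $f\in F$.}\tag{P}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $E\subseteq F$ be r.i.\ spaces. If \eqref{eq:P} holds, then
every $F$-lattice on $\R^d$ between $E$ and $F$, translation-invariant or not,
has the Kolmogorov--Riesz property.

If \eqref{eq:P} fails, then one can find a quasi-Banach lattice $X$ on $\R^d$
between $E$ and $F$ and functions $f_n\in X$ with the following properties.
\begin{enumerate}
\item Translations act on $X$ as surjective isometries.
\item $X$ has the Fatou property. If $F$ is order continuous, then so is $X$;
in this case $X\in\cL$ and the translation group is strongly continuous.
\item $\|f_n\|_X=1$ and $\supp f_n\subseteq[-1,3]^d$ for all $n$.
\item $\lim_{h\to0}\sup_n\|\tau_hf_n-f_n\|_X=0$.
\item No subsequence of $(f_n)$ converges in $X$.
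\item If $E$ and $F$ are Banach spaces and $p\in(0,1)$ is prescribed, then
$\|\cdot\|_X$ can be chosen to be a $p$-norm which is equivalent to a $p'$-norm
for every $p'<1$.
\end{enumerate}
\end{theorem}

The theorem of Huang and Xu follows on taking $d=1$, $p=1/2$ and
$(E,F)=(L^\infty,L^1)$. Property (2) shows that the convexity assumption in
\cite{CGO,GZ} cannot be dropped.

Condition \eqref{eq:P} holds if $E=F$, a case which overlaps with the positive
results quoted above. It also holds for $(L^q,L^r)$ whenever $0<r\le q<\infty$.
It fails for \emph{every} $F\ne E$ if $E=L^\infty$ or
$E=\exp L=\{f:f^*(t)=O(\log(e/t))\}$, since for these spaces
$f^*(t^{1/K})\in E$ implies $f\in E$. Without an upper bound $F$, the result
takes the following form.

\begin{corollary}\label{cor:Lq}
For an r.i.\ space $E$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E\supseteq L^q(0,1)$ for some $q<\infty$.
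\item[(b)] Every quasi-Banach lattice on $\R^d$ containing $E$ locally has the
Kolmogorov--Riesz property.
\item[(c)] Every quasi-Banach lattice in $\cL$ which has the Fatou property and
contains $E$ locally has the Kolmogorov--Riesz property.
\end{enumerate}
\end{corollary}

Thus Conjecture~2.11 is true, with no convexity assumption, as soon as $X$
contains the compactly supported functions of one space $L^q$, $q<\infty$.

For the second question, let $\cS$ be the countable set of rational linear
combinations of indicators of dyadic cubes. The \emph{code} of a quasi-Banach
lattice $X\supseteq\cS$ is the point $c(X):=(\|\phi\|_X)_{\phi\in\cS}$ of the
Polish space $\R^{\cS}$. If $X$ is order continuous, then $\cS$ is dense in $X$
and the code determines $X$. Let $\mathcal N$ be the set of nonempty finite
sequences of positive integers. A \emph{tree} is a subset of $\mathcal N$ closed
under taking nonempty initial segments. It is \emph{well-founded} if it has no
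infinite branch. The trees form a compact subset of $\{0,1\}^{\mathcal N}$.

\begin{theorem}\label{thm:trees}
Suppose that \eqref{eq:P} fails. To each tree $T$ one can assign a quasi-Banach
lattice $X_T$ between $E$ and $F$, with properties {\rm(1), (2)} and {\rm(6)}
above, so that $T\mapsto c(X_T)$ is continuous and
\[
 X_T\text{ has the Kolmogorov--Riesz property}
 \iff T\text{ is well-founded}.
\]
Consequently, there is no Borel, or even analytic, set
$\mathcal A\subseteq\R^{\cS}$ such that a lattice $X$ between $E$ and $F$ with
these properties has the Kolmogorov--Riesz property if and only if
$c(X)\in\mathcal A$.
\end{theorem}

Three ideas in our construction come from \cite{HX}: random sparse sets whose
translates intersect, counting the differences of translates needed to cover a
set, and combining a rapidly chosen sequence of quasi-norms with periodic test
functions. Covering constructions of this kind are familiar from pathological
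submeasures \cite{HC} and from Kalton's work on non-locally convex lattices
\cite{Kalton}. The additional ingredients are a test function with many levels
adapted to $(E,F)$, a matching rearrangement estimate for the minimum of random
translates, and an iteration of the construction over many scales.

\section{Preliminaries}

Functions are real-valued; the complex case follows by separating real and
imaginary parts. We write $\Delta_hf:=\tau_hf-f$ and $\|\cdot\|_r$ for the
$L^r$ quasi-norm. Cubes have sides parallel to the axes.

An \emph{$F$-lattice} is an order ideal of $L^0$ which is complete under an
$F$-norm that is monotone in $|f|$. Boundedness is understood in the sense of
topological vector spaces. Order continuity means that $f_n\downarrow0$ a.e.\
implies $\|f_n\|\to0$; it implies absolute continuity of the $F$-norm. By the
Aoki--Rolewicz theorem, a quasi-Banach lattice has an equivalent lattice
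$p$-norm for some $p\in(0,1]$, and so is an $F$-lattice.

If $\sum\|f_n\|<\infty$ in an $F$-lattice, then $\sum|f_n|<\infty$ a.e. Hence
convergence in an $F$-lattice implies local convergence in measure, and
inclusions between $F$-lattices are continuous by the closed graph theorem. In
particular, the local inclusions in the definition of ``between'' are
continuous on functions supported in a fixed cube.

It suffices to test the Kolmogorov--Riesz property on sets of functions
supported in a fixed cube. Indeed, if $0\le\chi\le1$ is a $1$-Lipschitz cut-off,
then $|\Delta_h(\chi f)|\le|\Delta_hf|+|h||f|$, so multiplication by $\chi$
preserves bounded equicontinuous sets.

In a translation-invariant quasi-Banach lattice, boundedness follows from
\eqref{eq:KR}, as in \cite{HHM}, because for $n|h|>2R$,
\[
 |f|\one_{\{|x|\le R\}}\le\sum_{j=0}^{n-1}\tau_{jh}|\Delta_hf|
 +\tau_{nh}\big(|f|\one_{\{|x|>R\}}\big).
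\]
Precompact sets in $X\in\cL$ satisfy \eqref{eq:KR} by
\cite[Theorem~2.3]{Brudnyi}. This justifies our formulation of
Conjecture~2.11, which is stated in \cite{Brudnyi} as the equivalence of
precompactness and \eqref{eq:KR}.

A \emph{function quasi-norm} is a quasi-norm $N\colon L^0\to[0,\infty]$ which is
monotone in $|f|$ and has the \emph{Fatou property}:
$N(f)\le\liminf N(f_n)$ whenever $f_n\to f$ a.e. The Fatou property makes maps
such as $(x,h)\mapsto N((\Delta_hf)\one_{x+S})$, with $S$ a cube, lower
semicontinuous. This gives the measurability of the integrands below. We say
that $N$ has \emph{type $(\kappa,\beta)$}, where $\kappa\ge1$ and $\beta\ge0$, if
\begin{equation}\label{eq:type}
 N(f+g)\le\kappa\big(t^{-\beta}N(f)+(1-t)^{-\beta}N(g)\big),\qquad 0<t<1.
\end{equation}
The type is preserved under sums and integrals of quasi-norms. Taking $t=1/2$
gives the quasi-triangle constant $2^\beta\kappa$. If $\kappa=1$ and
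$p=1/(1+\beta)$, the choice $t=N(f)^p/(N(f)^p+N(g)^p)$ shows that $N$ is a
$p$-norm.

A function quasi-norm is \emph{r.i.} if $f^*\le g^*$ implies $N(f)\le N(g)$. An
\emph{r.i.\ space} is a nonzero quasi-Banach lattice on $(0,1)$ defined by such
a quasi-norm; it contains $L^\infty$. The extension of $\|\cdot\|_E$ to $\R^d$
has the same quasi-triangle constant, since it equals
$\sup_{|S|=1}\|f\one_S\|_E$. If $E\ne L^\infty$, the inequality
$f^*(t)\|\one_{(0,t)}\|_E\le\|f\|_E$ gives $\|\one_{(0,t)}\|_E\to0$ as $t\to0$.
Hence
\begin{equation}\label{eq:bdd}
 E\ne L^\infty,\quad \sup_n\|f_n\|_\infty<\infty,\quad
 f_n\to0\text{ in measure}\quad\Longrightarrow\quad\|f_n\|_E\to0.
\end{equation}

For $0<r\le1$ put
\[
 Mf(t):=\Big(\frac1t\int_0^t(f^*)^r\Big)^{1/r}
 =\sup_{|S|=t}\Big(\frac1t\int_S|f|^r\Big)^{1/r}.
\]

\begin{lemma}\label{lem:r}
Given r.i.\ spaces $E\subseteq F$, there are $r\in(0,1]$ and $C_E,C_F>0$ such
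that
\[
 \|t\mapsto Mf(\sqrt t)\|_E\le C_E\|f\|_E,\qquad Mf(1)\le C_F\|f\|_F.
\]
If $E$ and $F$ are Banach spaces, one can take $r=1$.
\end{lemma}

\begin{proof}
Let $c$ be a quasi-triangle constant for both spaces. In either of them,
$\|f^*(2^{-n}\cdot)\|\le(2c)^n\|f\|$. Also
\[
 Mf(t)^r\le\sum_{n\ge1}2^{-n}f^*(2^{-n}t)^r
 \le3\sup_{n\ge1}2^{-n/2}f^*(2^{-n}t)^r.
\]
Thus $\|Mf\|\le3^{1/r}\sum_n(2c^2)^n2^{-n/(2r)}\|f\|$, and $M$ is bounded on both
spaces for small $r$. The two estimates follow because $Mf$ is nonincreasing.

In the Banach case $F\subseteq L^1$. The linear operator
$f\mapsto t^{-1/2}\int_0^{\sqrt t}f$ is bounded on $L^1(0,1)$ and
$L^\infty(0,1)$, and hence on every r.i.\ Banach space by Calder\'on's theorem
\cite[Chapter~3, Theorem~2.2]{BS}. Apply it to $f^*$.
\end{proof}

We fix $r$ and $c$ as above, with $r=c=1$ in the Banach case, and set
\[
 \kappa:=2^{1/r-1}c,\qquad C_0:=2^{1/r},\qquad
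 \|f\|_0:=\|f\|_r+\|f\|_F\quad(f\in L^0(\R^d)).
\]
Then $\|\cdot\|_0$ has type $(\kappa,0)$. We also fix $\alpha\in(0,1]$, taking
$\alpha\le1/p-1$ in the situation of Theorem~\ref{thm:main}(6). In that
situation every quasi-norm of type $(\kappa,\alpha)$ is a $p$-norm. Finally, let
\[
 \psi(x):=\big(1-\operatorname{dist}(x,[0,2]^d)\big)_+,\qquad Q:=[-1,3]^d.
\]

\section{Proof of Theorem \ref{thm:main}}

\subsection{Sparse sets and covering quasi-norms}

Let $\G_\nu:=\Z/\nu\Z$, identified with $\{0,\dots,\nu-1\}$. We need a
quantitative version of \cite[Lemma~3.1]{HX} for several sets at once.

\begin{lemma}\label{lem:sparse}
Let $K\in\N$ and let $\theta_1,\dots,\theta_m>0$ have sum at most $1$. For large
$\nu$ there are disjoint sets $A_1,\dots,A_m\subseteq\G_\nu$ such that
\[
 |A_j|\le2\theta_j\nu,\qquad
 \Big|\bigcap_{h\in H}(A_j-h)\Big|\ge\tfrac12\theta_j^K\nu
\]
for all $j$ and all $H\subseteq\G_\nu$ with $1\le|H|\le K$.
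\end{lemma}

\begin{proof}
Assign each point independently to $A_j$ with probability $\theta_j$, and to
none of the sets with the remaining probability. The variable
$Y=|\bigcap_{h\in H}(A_j-h)|$ has mean $\theta_j^{|H|}\nu$, and changes by at most
$K$ when one point is reassigned. With $\theta=\min_j\theta_j$, the bounded
differences inequality \cite{McD} gives
\[
 \mathbb P\big(|Y-\mathbb EY|\ge\theta^K\nu/2\big)
 \le2\exp\big(-\theta^{2K}\nu/(2K^2)\big).
\]
There are at most $m\nu^K$ pairs $(j,H)$. For large $\nu$, therefore, some
outcome avoids all these events. The case $H=\{0\}$ gives the bound on $|A_j|$.
\end{proof}

A \emph{pattern} is a function on $\G_\nu$, or a function on $\R^d$ which depends
only on $\lfloor x_1/\delta\rfloor\bmod\nu$ for some $\delta>0$ and $\nu$. For a
pattern $u$ and a finite subset $H$ of the underlying group, put
\[
 \Omega(H):=\{x:u(x+h)=u(x+h')\text{ for all }h,h'\in H\}.
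\]
This is the whole group if $|H|\le1$. The next formula is modelled on the
quasi-norm of an approximation space \cite{Pietsch}.

\begin{lemma}\label{lem:rho}
Let $u$ be a pattern and let $N$ be a translation-invariant function quasi-norm
of type $(\kappa_0,0)$ on the same group. For $\beta>0$ and an integer $K\ge6$,
define, with $k$ real,
\[
 N_k(f):=\inf_{|H|\le k}N(f\one_{\Omega(H)}),\qquad
 \rho(f):=\sup_{0<k\le K}(k/K)^\beta N_k(f).
\]
Then $\rho$ is a translation-invariant function quasi-norm of type
$(\kappa_0,\beta)$, and
\[
 \max\{K^{-\beta}N,\,N_K\}\le\rho\le N.
\]
If $f$ vanishes on some $\Omega(H)$ with $|H|\le6$, then
$\rho(f)\le(6/K)^\beta N(f)$.
\end{lemma}

\begin{proof}
Homogeneity, monotonicity and the stated estimates follow from the definition
and $N_1=N$. Translation invariance follows from $\Omega(H+a)=\Omega(H)-a$.
Since $\Omega(H\cup H')\subseteq\Omega(H)\cap\Omega(H')$, we have
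\[
 N_k(f+g)\le\kappa_0\big(N_{tk}(f)+N_{(1-t)k}(g)\big),\qquad0<t<1.
\]
Multiplying by $(k/K)^\beta$ gives \eqref{eq:type}.

It remains to prove the Fatou property of $N_k$ for $k\ge1$. On $\G_\nu$ the
infimum is over a finite set, so this is clear. On $\R^d$, let $f_n\to f$ a.e.
Pass to a subsequence realizing $\liminf N_k(f_n)$, and choose
$\lfloor k\rfloor$-tuples $H_n$ with
$N(f_n\one_{\Omega(H_n)})\le N_k(f_n)+1/n$. By periodicity the tuples may be
taken bounded, so a subsequence converges to a tuple $H$. Since $u$ is locally
constant off a null set, $\one_{\Omega(H_n)}\to\one_{\Omega(H)}$ a.e.\ along this
subsequence. Hence $N_k(f)\le N(f\one_{\Omega(H)})\le\liminf N_k(f_n)$.
\end{proof}

\subsection{A periodic function adapted to $E$ and $F$}

In this subsection and the next, we assume that \eqref{eq:P} fails. In
particular, $F\ne L^\infty$.

\begin{proposition}\label{prop:pattern}
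Let $\beta>0$ and $0<\eta<1$. There are equivalent function quasi-norms $N$ and
$\rho$ on $\R^d$ and a pattern $u\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $N$ is r.i.\ of type $(\kappa,0)$, and $\rho$ is translation-invariant
of type $(\kappa,\beta)$. Moreover, $\rho\le N\le\eta\|\cdot\|_E$, and $N$ is
dominated by a multiple of $\|\cdot\|_r$.
\item[(b)] For every cube $S$ with $\eta\le|S|\le1/\eta$ and every $h\in\R^d$,
\[
 \|u\one_S\|_0\le\eta,\qquad1\le\rho(u\one_S)\le N(u\one_S)\le C_0,\qquad
 \rho\big((\Delta_hu)\one_S\big)\le\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $K\ge6$ with $2\kappa C_0(6/K)^\beta\le\eta$, and put
\[
 m:=2K+6,\qquad\theta_j:=2^{-m^j},\qquad t_j:=\theta_j^{K+2},\qquad
 L:=4m(K+2).
\]
Since \eqref{eq:P} fails, there is $w=w^*\in F$ with $w(t^{1/L})\notin E$. We
normalize it so that $\|w\|_r+\|w\|_F\le1$. Then $w$ is unbounded and
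$w(t)^r\le1/t$. The numbers $v_j:=w(\theta_j^{1/2})$ therefore satisfy
$v_j\uparrow\infty$ and $v_j^r\le\theta_j^{-1/2}$. Fix $j_0$ with
\[
 v_{j_0}\ge1,\qquad8\theta_{j_0}^{1/2}\le\eta.
\]
If $t_{j+1}^2\le t<t_j^2$, then $t^{1/L}\ge\theta_j^{1/2}$, so
$w(t^{1/L})\le v_j$. Hence $\sup_{j\ge j_0}v_j\one_{(0,t_j^2)}\notin E$, and the
Fatou property gives
\begin{equation}\label{eq:Lambda}
 \Lambda_J:=\Big\|\max_{j_0\le j\le J}v_j\one_{(0,t_j^2)}\Big\|_E\to\infty
 \qquad(J\to\infty).
\end{equation}

For $J\ge j_0$, apply Lemma~\ref{lem:sparse} to $\theta_{j_0},\dots,\theta_J$,
with $K+1$ in place of $K$. Put $\delta:=\eta/\nu$ and
\[
 B_j:=\{x\in\R^d:\lfloor x_1/\delta\rfloor\bmod\nu\in A_j\},\qquad
 v:=\sum_{j=j_0}^Jv_j\one_{B_j}.
\]
Let $H\subseteq\R^d$ with $|H|\le K$. If $x_1=t+n\delta$, with $0\le t<\delta$ and
$n\in\Z$, then
$\lfloor(x_1+h_1)/\delta\rfloor=n+\lfloor(t+h_1)/\delta\rfloor$. Using the lemma
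for each fixed $t$, we see that $\bigcap_{h\in H\cup\{0\}}(B_j-h)$ has density at
least $\theta_j^{K+1}/2$ over a period. This set is contained in
$B_j\cap\Omega(H)$, where $\Omega$ refers to the pattern $v$. The side of a cube
$S$ as in (b) is at least the period $\eta$, so densities in $S$ and over a period
differ by a factor of at most $2$. Thus
\begin{equation}\label{eq:levels}
 |S\cap B_j|\le4\theta_j/\eta,\qquad
 |S\cap B_j\cap\Omega(H)|\ge\eta\theta_j^{K+1}/4\ge t_j.
\end{equation}
Since $\theta_{j+1}^{1/2}=\theta_jt_j$, it follows that
\begin{equation}\label{eq:M}
 v_j^r\le M(v\one_{S\cap\Omega(H)})(t_j)^r\le M(v\one_S)(t_j)^r
 \le v_j^r+\frac4{\eta t_j}\sum_{i>j}\theta_i^{1/2}
 \le v_j^r+\frac{8\theta_j}\eta\le2v_j^r.
\end{equation}
If $\lambda\ge0$ and $j$ is the least index in $[j_0,J]$ with $v_j>\lambda$, then
\eqref{eq:levels} also gives
\[
 |\{v\one_S>\lambda\}|\le8\theta_j/\eta\le\theta_j^{1/2}\le|\{w>\lambda\}|.
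\]
Hence $\|v\one_S\|_0\le1$, whatever the value of $J$.

Now define
\[
 N(f):=\frac\eta{C_E}\Big\|\max_{j_0\le j\le J}Mf(t_j)\one_{(0,t_j^2)}\Big\|_E,
 \qquad u:=\frac{C_E}{\eta\Lambda_J}\,v,
\]
and let $\rho$ be given by Lemma~\ref{lem:rho}. The maximum is at most
$Mf(\sqrt t)$ at each point $t$, and it is also at most $t_J^{-1/r}\|f\|_r$. So
(a) follows from Lemmas~\ref{lem:r} and~\ref{lem:rho}.

By \eqref{eq:Lambda}, the first estimate in (b) holds once $J$ is large. By
\eqref{eq:M}, $N_K(u\one_S)\ge1$ and $N(u\one_S)\le C_0$. Finally, $\Delta_hu$
vanishes on $\Omega(\{0,h\})$ and $N((\Delta_hu)\one_S)\le2\kappa C_0$. The last
estimate follows from the choice of $K$.
\end{proof}

\subsection{Construction of the lattice $X$}

Let $\sigma$ be a translation-invariant function quasi-norm of type
$(\kappa,\alpha)$ dominated by a multiple of $\|\cdot\|_r$, and let $g$ be a
bounded function supported in $Q$. We call $(\sigma,g)$ an
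\emph{$\eta$-block} if $\|g\|_0\le\eta$, $\sigma(g)\ge1$, and
\[
 \sigma(f)\le\eta R^d\|f\|_E\qquad
 \text{whenever }\supp f\subseteq[-R,R]^d,\ R\ge1.
\]

\begin{lemma}\label{lem:glue}
For each $n\in\N$, let $\mathcal B_n$ be a class of pairs containing an
$\eta$-block for every $\eta>0$. One can choose $2^{-n}$-blocks
$(\sigma_n,g_n)\in\mathcal B_n$ so that, for every $I\subseteq\N$, the space
\[
 X_I:=\{f:\|f\|_I<\infty\},\qquad\|f\|_I:=\|f\|_0+\sum_{n\in I}\sigma_n(f),
\]
is a quasi-Banach lattice of type $(\kappa,\alpha)$ between $E$ and $F$ with
properties {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}. For $n\in I$, the
function $f_n:=g_n/\|g_n\|_I$ satisfies
\begin{equation}\label{eq:fn}
 \|f_n\|_r\le2^{-n},\qquad
 \|\Delta_hf_n\|_I\le\sigma_n(\Delta_hg_n)+4\kappa2^{-n},\qquad
 \lim_{h\to0}\|\Delta_hf_n\|_I=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose the blocks recursively. At stage $n$, the earlier quasi-norms are
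dominated by $\|\cdot\|_r$ and the earlier functions are bounded. So a
sufficiently small $\eta\le2^{-n}$ gives
\[
 \|g_n\|_0+\sum_{m<n}\sigma_m(g_n)\le2^{-n-1},\qquad
 \sigma_n(g_m)\le4^{-n}\quad(m<n).
\]
Then $\|g_n\|_0+\sum_{m\ne n}\sigma_m(g_n)\le2^{-n}$ for all $n$. Since
$\|g_n\|_I\ge1$ for $n\in I$, the first two assertions in \eqref{eq:fn} follow.

Translation invariance, the type and the Fatou property pass to the sum. A
Cauchy sequence in $X_I$ is Cauchy in $L^r$, so it has an a.e.\ convergent
subsequence, and the Fatou property gives completeness. By
Lemma~\ref{lem:r} and the definition of a block, $X_I$ lies between $E$ and $F$.

If $g$ is bounded and compactly supported, then $\|\Delta_hg\|_0\to0$ as $h\to0$,
by \eqref{eq:bdd} for $F$. Each $\sigma_n(\Delta_hg)$ tends to zero and is
$O(2^{-n})$ uniformly in $|h|\le1$. Hence $\|\Delta_hg\|_I\to0$, which completes
\eqref{eq:fn}.

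Suppose that $F$ is order continuous, and let $\phi_j\in X_I$,
$\phi_j\downarrow0$ a.e. Then $\|\phi_j\|_r\to0$, so $\phi_j^*\downarrow0$ and
$\|\phi_j\|_F\to0$. Moreover, $\sum_{n\in I}\sigma_n(\phi_j)\to0$ by dominated
convergence. Thus $X_I$ is order continuous. Bounded compactly supported
functions are then dense, and translations are strongly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when \eqref{eq:P} fails]
Let $\mathcal B_n$ consist of the pairs $(\rho,\psi u)$ from
Proposition~\ref{prop:pattern} with $\beta=2^{-n}\alpha$ and
$\eta\le\min\{6^{-d},2^{-n}\}$. Each such pair is an $\eta$-block. For $|h|\le1$,
\[
 |\Delta_h(\psi u)|\le\big(|h|\,\tau_hu+|\Delta_hu|\big)\one_{[-2,4]^d},
 \qquad\text{so}\qquad
 \rho(\Delta_h(\psi u))\le2\kappa(C_0|h|+2^{-n}).
\]
Take $X:=X_\N$ and $f_n$ from Lemma~\ref{lem:glue}. Properties (1)--(3) hold, and
\[
 \|\Delta_hf_n\|_X\le2\kappa C_0|h|+6\kappa2^{-n}\qquad(|h|\le1).
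\]
Together with the last assertion in \eqref{eq:fn}, applied to finitely many $n$,
this gives (4). A limit of a subsequence in $X$ would be zero, since $f_n\to0$ in
$L^r$. This contradicts (3) and proves (5).

In the Banach case $\|\cdot\|_X$ has type $(1,\alpha)$, so it is a $p$-norm.
Replace each of $\sigma_1,\dots,\sigma_m$ by the corresponding norm $N$. The
result is an equivalent quasi-norm of type $(1,2^{-m}\alpha)$. As $m$ is
arbitrary, (6) follows.
\end{proof}

\subsection{Compactness under condition \eqref{eq:P}}

We first control the large values of a function by its differences.

\begin{lemma}\label{lem:tail}
Let $N$ be an r.i.\ function quasi-norm on $\R^d$ of type $(\kappa,0)$, let $S$ be
a cube, and let $B$ be a ball centred at $0$. There is $\gamma$, depending only
on $r$, such that
\[
 N(f\one_{S\cap\{|f|>\lambda\}})
 \le\frac{16\kappa}{|B|}\int_BN\big((\Delta_hf)\one_S\big)\dd h
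\]
whenever $\lambda>0$ and $\lambda\ge\gamma|B|^{-1/r}\|f\one_{S+B}\|_r$.
\end{lemma}

\begin{proof}
For $j\ge0$ put
\[
 S_j:=S\cap\{|f|>2^j\lambda\},\qquad
 S_j(h):=S_j\cap\{|\tau_hf|>2^{j-1}\lambda\}.
\]
Let $h$ be uniformly distributed in $B$. Fubini's theorem and Chebyshev's
inequality give $\mathbb E|S_j(h)|\le(2^{j-1}\gamma)^{-r}|S_j|$. Take
$\gamma^r=4\sum_{j\ge0}2^{-(j-1)r}$. Then, with probability at least $1/2$, we have
$|S_j(h)|\le|S_j|/2$ for all $j$. For such $h$,
\[
 |S_j|\le2\,\big|S\cap\{|\Delta_hf|>2^{j-1}\lambda\}\big|\qquad(j\ge0),
\]
and hence $(f\one_{S_0})^*(2t)\le4((\Delta_hf)\one_S)^*(t)$ for all $t>0$. The
function $f\one_{S_0}$ is equimeasurable with a sum of two disjoint functions
with rearrangement $(f\one_{S_0})^*(2t)$. Thus
$N(f\one_{S_0})\le8\kappa N((\Delta_hf)\one_S)$. Integrate over these $h$.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem:sparse}. It explains the form
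of \eqref{eq:P}.

\begin{lemma}\label{lem:min}
For $K\in\N$ and a ball $B$, there is $\varepsilon_0>0$ with the following
property. If $g\ge0$ and $|\{g>0\}|\le\varepsilon_0$, then there are
$h_1,\dots,h_K\in B$ such that
$\tilde g:=\min\{g,\tau_{h_1}g,\dots,\tau_{h_K}g\}$ satisfies
\[
 \tilde g^*(t)\le g^*(t^{1/K}),\qquad0<t<1.
\]
\end{lemma}

\begin{proof}
Take $\varepsilon_0=2^{-j_0}$, where $j_0\ge1$ and $2^{K+1-j_0}<|B|^K$. Choose the
$h_i$ independently and uniformly in $B$. For $\lambda_j:=g^*(2^{-j})$ we have
$|\{g>\lambda_j\}|\le2^{-j}$, so
\[
 \mathbb E|\{\tilde g>\lambda_j\}|\le2^{-j(K+1)}|B|^{-K},\qquad
 \mathbb P\big(|\{\tilde g>\lambda_j\}|>2^{-(j+1)K}\big)\le2^{K-j}|B|^{-K}.
\]
The sum of these probabilities over $j\ge j_0$ is less than $1$. Hence, for some
choice of the $h_i$,
\[
 \tilde g^*(2^{-(j+1)K})\le g^*(2^{-j})\qquad(j\ge j_0).
\]
By monotonicity this gives the assertion when $2^{-j-1}\le t^{1/K}<2^{-j}$ with
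$j\ge j_0$. For the remaining $t$ it gives $\tilde g^*(t)\le g^*(2^{-j_0})=0$.
\end{proof}

\begin{proposition}\label{prop:positive}
Suppose that \eqref{eq:P} holds and $E\ne L^\infty$. Let $X$ be an $F$-lattice
containing $E$ locally, and let $\Sigma\subseteq X$ be an equicontinuous set of
functions supported in a fixed cube. If
\begin{equation}\label{eq:tails}
 \lim_{\lambda\to\infty}\sup_{f\in\Sigma}\|f\one_{\{|f|>\lambda\}}\|_F=0,
\end{equation}
then $\Sigma$ is precompact in $X$.
\end{proposition}

\begin{proof}
Let $K$ be as in \eqref{eq:P}. There is $C$ such that
$\|f^*(t^{1/K})\|_E\le C\|f\|_F$. Otherwise we could find $w_n=w_n^*$ with
$\|w_n\|_F\le(2c)^{-n}$ and $\|w_n(t^{1/K})\|_E\ge n$, and $\sum w_n\in F$ would
violate \eqref{eq:P}.

Let $\varepsilon>0$, and choose a ball $B$ centred at $0$ with
$\|\Delta_hf\|_X\le\varepsilon/K$ for $h\in B$ and $f\in\Sigma$. Put
\[
 f^\lambda:=\max\{-\lambda,\min\{\lambda,f\}\},\qquad
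 g:=|f-f^\lambda|=(|f|-\lambda)_+.
\]
By \eqref{eq:tails}, both $\|g\|_F$ and $|\{g>0\}|$ tend to zero as
$\lambda\to\infty$, uniformly on $\Sigma$. Thus, for one large $\lambda$ and all
$f\in\Sigma$, Lemma~\ref{lem:min} applies, and the bound
$\|\tilde g\|_E\le C\|g\|_F$ yields $\|\tilde g\|_X\le\varepsilon$. Since
\[
 g\le\tilde g+\sum_{i=1}^K|\Delta_{h_i}g|\le\tilde g+\sum_{i=1}^K|\Delta_{h_i}f|,
\]
we get $\|f-f^\lambda\|_X\le2\varepsilon$ for all $f\in\Sigma$.

We have $|\Delta_hf^\lambda|\le\min\{2\lambda,|\Delta_hf|\}$, and $\Delta_hf\to0$ in
measure uniformly on $\Sigma$. So $\{f^\lambda:f\in\Sigma\}$ is precompact in $L^1$
by the classical theorem. By \eqref{eq:bdd} it is precompact for $\|\cdot\|_E$,
and hence in $X$. As $\varepsilon$ is arbitrary, $\Sigma$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when \eqref{eq:P} holds]
Let $\Sigma\subseteq X$ be a bounded equicontinuous set of functions supported in
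a cube $S$. It is then bounded and equicontinuous for $\|\cdot\|_F$, and bounded
in $L^r$. Lemma~\ref{lem:tail}, with $N=\|\cdot\|_F$ and arbitrarily small $B$,
gives \eqref{eq:tails}. If $E\ne L^\infty$, Proposition~\ref{prop:positive}
applies.

If $E=L^\infty$, then \eqref{eq:P} forces $F=L^\infty$, so $X$ coincides locally
with $L^\infty$. Mollification approximates the members of $\Sigma$ uniformly, and
the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lq}]
(a)$\Rightarrow$(b). We may assume that $q\ge1$ and that $X$ has a lattice
$p$-norm. Let $\Sigma\subseteq X$ be a bounded equicontinuous set of functions
supported in a fixed cube. There are $C$ and a ball $B$ centred at $0$ such that
$\|\tau_hf\|_X\le C$ for $h\in B$ and $f\in\Sigma$. We derive a weak type bound by
the random translation argument of Stein \cite{Stein}.

Cover the cube by finitely many balls $D$ with half the radius of $B$. Since
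convergence in $X$ implies local convergence in measure, there is $c_0>0$ such
that $\|\one_U\|_X\ge c_0$ whenever $U\subseteq D$ and $|U|\ge|D|/2$. Suppose that
$A:=D\cap\{|f|>\lambda\}$ has positive measure, and choose
$n:=\lceil|B|/|A|\rceil$ independent uniform points $h_i\in B$. A point of $D$ lies
outside $U:=D\cap\bigcup_i(A-h_i)$ with probability $(1-|A|/|B|)^n\le e^{-1}$. So
$|U|\ge|D|/2$ for some choice. From $\lambda\one_U\le\sum_i|\tau_{h_i}f|$ we obtain
\[
 c_0^p\lambda^p\le nC^p\le2C^p|B|/|A|.
\]
Hence $|\{|f|>\lambda\}|=O(\lambda^{-p})$ uniformly on $\Sigma$, which gives
\eqref{eq:tails} for $F=L^{p/2}$. The pair $(L^q,L^{p/2})$ satisfies \eqref{eq:P}
with any $K>2q/p$, so Proposition~\ref{prop:positive} applies.

(b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), choose $r$ with
$E\subseteq L^r$, using Lemma~\ref{lem:r}. By Theorem~\ref{thm:main}, the pair
$(E,L^r)$ satisfies \eqref{eq:P}. Taking $f(t)=t^{-1/(2r)}$ gives $t^{-1/q}\in E$
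with $q=2rK$. Since $g^*(t)\le\|g\|_qt^{-1/q}$, it follows that $L^q\subseteq E$.
\end{proof}

\section{Proof of Theorem \ref{thm:trees}}

Throughout this section \eqref{eq:P} fails. To each finite sequence we attach a
block whose test function becomes more nearly invariant at each of a
corresponding sequence of scales.

\subsection{Construction of the blocks}

Put $b:=4\kappa$, so that quasi-norms of type $(\kappa,\alpha)$ have
quasi-triangle constant $b/2$. For $i\ge1$ let $\beta_i:=2^{-i-1}\alpha$, and choose
an integer $K_i\ge6$ with $(6/K_i)^{\beta_i}\le b^{-i}$. By Lemma~\ref{lem:sparse}
there is $A_i\subseteq\G_{\nu_i}$ with $|A_i|\le\nu_i/(6b)$, any $K_i+3$ translates
of which have a common point. In particular, $\nu_i\ge24$.

Apply Lemma~\ref{lem:rho} to the maximum norm on $\G_{\nu_i}$ and the pattern
$\one_{A_i}$, with parameters $\beta_i$ and $K_i$. We obtain a quasi-norm
$R_i\le\|\cdot\|_\infty$ of type $(1,\beta_i)$ such that
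\begin{align}
 R_i(\one_A)&\ge1&&\text{if $A$ is an intersection of three translates of $A_i$},
 \label{eq:Rlow}\\
 R_i(v)&\le b^{-i}\|v\|_\infty&&\text{if $v=0$ on some $\Omega(H)$ with $|H|\le6$}.
 \label{eq:Rup}
\end{align}
These objects are fixed once and for all.

Let $s=(n_1,\dots,n_k)\in\mathcal N$. Define
\[
 \delta_0:=1,\qquad\delta_i:=\frac{\delta_{i-1}}{n_i\nu_i},\qquad
 D_i:=[0,\delta_i)^d.
\]
Note that $\delta_i$ depends only on $n_1,\dots,n_i$. Take $N,\rho,u$ from
Proposition~\ref{prop:pattern} with
\begin{equation}\label{eq:param}
 \beta\le\alpha/2,\qquad\eta\le\min\{\delta_k^d,b^{-k-1}\}.
\end{equation}
For $x\in\R^d$ put
\[
 U_{k+1}f(x):=\rho(f\one_{x+D_k}),\qquad W_{k+1}f(x):=N(f\one_{x+D_k}).
\]
For $i=k,\dots,1$, with $e_1=(1,0,\dots,0)$, put
\[
 U_if(x):=R_i\big(y\mapsto U_{i+1}f(x+\delta_iye_1)\big),\qquad
 W_if(x):=\max_{0\le y<\nu_i}U_{i+1}f(x+\delta_iye_1),
\]
where $y$ is an integer and $R_i$ is infinite on vectors with an infinite entry.

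These operators commute with translations. The values $U_if(x)$ and $W_if(x)$
depend only on the restriction of $f$ to $x+D_{i-1}$, because
$\nu_i\delta_i\le\delta_{i-1}$. As functionals of $f$, they are homogeneous,
monotone and have the Fatou property. They have type $(\kappa,\alpha)$, since the
exponents in \eqref{eq:type} add under composition and
$\beta+\sum_i\beta_i\le\alpha$. Moreover,
\begin{equation}\label{eq:mono}
 U_if\le W_if,\qquad W_if\le\sup_xU_lf(x)\quad(i<l\le k+1),
\end{equation}
and Proposition~\ref{prop:pattern}(b) gives
\begin{equation}\label{eq:basic}
 W_if(x)\le C_0\lambda\qquad\text{if }|f|\le\lambda\,\tau_hu\text{ for some }h.
\end{equation}

Let $a_i\colon\R^d\to[0,1]$ be the function of $x_1$ which equals
$\one_{A_i}(n\bmod\nu_i)$ at $x_1=n\delta_i$, $n\in\Z$, and is linear in between.
It is $\delta_i^{-1}$-Lipschitz. Write $c_i(x):=\lfloor x_1/\delta_i\rfloor$. Then
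\begin{equation}\label{eq:three}
 \begin{gathered}
 \text{if $\one_{A_i}$ has the same value at $y+c_i(x)+j$ for $j=0,1,2$,}\\
 \text{then $a_i$ equals this value on $x+\delta_iye_1+D_i$.}
 \end{gathered}
\end{equation}
Finally, set
\[
 \Psi_i(f):=\int_{\R^d}W_if(x)\dd x,\qquad
 \sigma:=\sum_{i=1}^{k+1}b^i\Psi_i,\qquad g:=\psi\,a_1\cdots a_k\,u.
\]
We shall use the inequalities
\begin{equation}\label{eq:crude}
 \Psi_i\le\nu_i\Psi_{i+1},\qquad
 \int_{\R^d}\|f\one_{x+S}\|_r\dd x\le|S|\,\|f\|_r.
\end{equation}
The first follows by bounding a maximum by a sum. The second follows from
$\|f\one_{x+S}\|_r\le\|f\|_r^{1-r}\|f\one_{x+S}\|_r^r$ and Fubini's theorem.

\subsection{Upper and lower bounds for differences}

\begin{proposition}\label{prop:upper}
The pair $(\sigma,g)$ is a $(2\cdot3^db^{k+1}\eta)$-block. For
$1\le J\le L\le k$ and $|h|\le1$,
\begin{equation}\label{eq:upper}
 \sigma(\Delta_hg)\le C\Big(2^{-J}+b^J\big(2^{-L}+|h|/\delta_L\big)\Big),
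\end{equation}
where $C$ depends only on $d$, $\kappa$ and $r$.
\end{proposition}

\begin{proof}
By \eqref{eq:crude}, $\sigma$ is dominated by a multiple of $\|\cdot\|_r$. If
$\supp f\subseteq[-R,R]^d$, then $W_if$ vanishes outside $[-R-1,R]^d$ and is at most
$N(f)\le\eta\|f\|_E$. This gives the required bound for $\sigma(f)$. Also
$\|g\|_0\le\|u\one_Q\|_0\le\eta$.

We claim that $U_i(a_i\cdots a_ku)\ge1$ everywhere. For $i=k+1$ this is
Proposition~\ref{prop:pattern}(b). Suppose it holds for $i+1$. By \eqref{eq:three},
\[
 U_{i+1}(a_i\cdots a_ku)(x+\delta_iye_1)\ge1\qquad
 \text{for }y\in\bigcap_{j=0}^2\big(A_i-c_i(x)-j\big),
\]
and \eqref{eq:Rlow} proves the claim for $i$. Since $\psi=1$ on $[0,2]^d$, we get
$W_1g\ge1$ on $[0,1]^d$. Hence $\sigma(g)\ge1$, and $(\sigma,g)$ is a block as
stated.

To prove \eqref{eq:upper}, consider first the terms with $i>J$. By
\eqref{eq:three}, $W_ig(x)$ vanishes unless $x\in[-2,3]^d$ and
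\[
 c_l(x)\bmod\nu_l\in A_l-\{0,1,2\}\qquad\text{for all }l<i.
\]
For $x$ uniform in $[-2,3]^d$, the residues $c_l(x)\bmod\nu_l$ are independent and
uniform, because $\delta_{l-1}$ is an integer multiple of $\nu_l\delta_l$. So
\eqref{eq:basic} gives $\Psi_i(g)\le5^dC_0(2b)^{1-i}$, and
\begin{equation}\label{eq:largei}
 \sum_{i>J}b^i\Psi_i(\Delta_hg)\le b\sum_{i>J}b^i\Psi_i(g)\le2b^25^dC_0\,2^{-J}.
\end{equation}

Now let $i\le J$. Since $\sum_{l=0}^L\delta_l^{-1}\le2/\delta_L$, we have
\begin{equation}\label{eq:split}
 |\Delta_hg|\le\frac{2|h|}{\delta_L}\,\tau_hu
 +\sum_{l=L+1}^k|\Delta_ha_l|\,\tau_hu+|\Delta_hu|.
\end{equation}
Fix $x$ and $l\in(L,k]$, and let
$H:=\{c_l(x),c_l(x+h)\}+\{0,1,2\}\subseteq\G_{\nu_l}$. If $y\in\Omega(H)$, then
$\Delta_ha_l=0$ on $x+\delta_lye_1+D_l$ by \eqref{eq:three}. Therefore
\eqref{eq:Rup} and \eqref{eq:basic} give
\[
 U_l(|\Delta_ha_l|\,\tau_hu)(x)\le C_0b^{-l}.
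\]
We also have $U_{k+1}(\Delta_hu)\le\eta\le b^{-k-1}$. By \eqref{eq:mono}, the same
bounds hold for $W_i$. Apply the inequality
$W_i(\sum_{j\ge1}\phi_j)\le\sum_{j\ge1}(b/2)^jW_i\phi_j$ to the terms of
\eqref{eq:split}, in the order written. This yields
\[
 W_i(\Delta_hg)\le bC_0|h|/\delta_L+C_0\sum_{l>L}2^{-l}.
\]
The left side vanishes outside $[-3,4]^d$. Integrating, summing over $i\le J$ with
weights $b^i$, and adding \eqref{eq:largei} proves \eqref{eq:upper}.
\end{proof}

The next estimate goes in the opposite direction and applies to all functions.
It is essential that $C_j$ depends neither on $n$ nor on the length of $s$.

\begin{proposition}\label{prop:lower}
For $j,n\in\N$ there are constants $C_j$ and $C_{j,n}$, independent of $s$, $\beta$
and $\eta$, with the following property. Suppose that either $k=j-1$, or $k\ge j$
and $n_j\ge n$. Then, with $B:=\{|h|\le2/n\}$,
\[
 \sigma(f)\le\frac{C_j}{|B|}\int_B\sigma(\Delta_hf)\dd h
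 +C_{j,n}\,b^{k+1}\eta\,\|f\|_r,\qquad f\in L^r(\R^d).
\]
\end{proposition}

\begin{proof}
Put $\omega_i:=|B|^{-1}\int_B\Psi_i(\Delta_hf)\dd h$. Apply $\Psi_i$ to the identity
$\Delta_hf=\Delta_{h+h'}f-\tau_h\Delta_{h'}f$ and average over $|h'|\le1/n$. We get
\begin{equation}\label{eq:supavg}
 \Psi_i(\Delta_hf)\le2^db\,\omega_i\qquad(|h|\le1/n).
\end{equation}

Let $j\le i\le k$, let $0\le y,y'<\nu_i$, and put $h:=\delta_i(y'-y)e_1$. Then
$|h|\le\nu_i\delta_i\le1/n_j\le1/n$. Since $f=\tau_hf-\Delta_hf$,
\[
 U_{i+1}f(x+\delta_iye_1)
 \le\frac b2\Big(W_{i+1}f(x+\delta_iy'e_1)+W_i(\Delta_hf)(x)\Big).
\]
Average over $y'$, take the maximum over $y$, and integrate in $x$. By
\eqref{eq:supavg},
\begin{equation}\label{eq:step}
 \Psi_i(f)\le\frac b2\Psi_{i+1}(f)
 +\frac b{2\nu_i}\sum_{|z|<\nu_i}\Psi_i(\Delta_{\delta_ize_1}f)
 \le\frac b2\Psi_{i+1}(f)+2^db^2\omega_i.
\end{equation}

For the last index, use Lemma~\ref{lem:tail} with $S=x+D_k$ and
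$\lambda(x):=\gamma|B|^{-1/r}\|f\one_{x+D_0+B}\|_r$. As $16\kappa^2=b^2$, it gives
\[
 W_{k+1}f(x)\le\frac{b^2}{|B|}\int_BW_{k+1}(\Delta_hf)(x)\dd h
 +\kappa\eta\|\one_{(0,1)}\|_E\,\lambda(x);
\]
this is trivially true if $\lambda(x)=0$. By \eqref{eq:crude},
\begin{equation}\label{eq:last}
 \Psi_{k+1}(f)\le b^2\omega_{k+1}+C'_n\eta\|f\|_r,
\end{equation}
with $C_n'$ independent of $s$, $\beta$ and $\eta$.

Multiply \eqref{eq:step} by $b^i$ and \eqref{eq:last} by $b^{k+1}$, and add. All
terms are finite, so the terms $\frac12b^{i+1}\Psi_{i+1}(f)$ can be absorbed on the
left:
\[
 \sum_{i=j}^{k+1}b^i\Psi_i(f)
 \le2^{d+1}b^2\sum_{i=j}^{k+1}b^i\omega_i+2C_n'b^{k+1}\eta\|f\|_r.
\]
Finally, $\sum_{i<j}b^i\Psi_i(f)\le\nu_1\cdots\nu_{j-1}b^j\Psi_j(f)$ by
\eqref{eq:crude}, and the numbers $\nu_i$ do not depend on $s$.
\end{proof}

\subsection{Construction of the lattices $X_T$}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
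Fix a bijection $s\mapsto\#s$ of $\mathcal N$ onto $\N$. Let $\mathcal B_{\#s}$
consist of the pairs $(\sigma,g)$ constructed from $s$ with
$\beta=2^{-\#s}\alpha$, where $\eta$ satisfies \eqref{eq:param} and
$b^{k+1}\eta\le2^{-\#s}$. By Proposition~\ref{prop:upper}, Lemma~\ref{lem:glue}
applies. It gives blocks $(\sigma_s,g_s)$ and, for each tree $T$, a lattice $X_T$
between $E$ and $F$ with properties (1) and (2) and quasi-norm
\[
 \|f\|_T=\|f\|_0+\sum_{s\in T}\sigma_s(f).
\]
For $\phi\in\cS$ we have $\sum_{s\in\mathcal N}\sigma_s(\phi)<\infty$, so
$T\mapsto c(X_T)$ is continuous.

In the Banach case $\|\cdot\|_T$ has type $(1,\alpha)$. Replace $R_1,\dots,R_m$ by
maximum norms in all blocks, and $\rho$ by $N$ in the blocks with $\#s\le m$. Since
the $R_i$ do not depend on $s$, this gives an equivalent quasi-norm. It has type
$(1,2^{-m}\alpha)$, which proves (6).

\emph{Suppose that $T$ has an infinite branch} $(n_i)_{i\ge1}$. Consider the
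functions $f_s=g_s/\|g_s\|_T$ for $s=(n_1,\dots,n_k)$, $k\ge1$. They have
quasi-norm one, are supported in $Q$, and tend to zero in $L^r$. So they have no
convergent subsequence. For fixed $L$, the number $\delta_L$ is the same for all
$k\ge L$. Hence \eqref{eq:fn} and \eqref{eq:upper} give
\begin{equation}\label{eq:branch}
 \limsup_{h\to0}\sup_s\|\Delta_hf_s\|_T\le C(2^{-J}+b^J2^{-L})\qquad(J\le L).
\end{equation}
Here finitely many $s$ can be discarded by the last assertion in \eqref{eq:fn}.
Letting $L\to\infty$ and then $J\to\infty$, we see that the family is
equicontinuous. Thus $X_T$ fails the Kolmogorov--Riesz property.

\emph{Suppose that $T$ is well-founded.} Let $\Sigma\subseteq X_T$ be bounded and
satisfy \eqref{eq:KR}. The lattice defined by $\|\cdot\|_0$ lies between $F$ and
$F$, so $\Sigma$ is precompact for $\|\cdot\|_0$ by Theorem~\ref{thm:main}. Given
$\varepsilon>0$, choose $m_j\in\N$ such that
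\[
 C_j\|\Delta_hf\|_T\le2^{-j}\varepsilon\qquad
 \text{for }f\in\Sigma-\Sigma,\ |h|\le2/m_j.
\]
The tree
\[
 T':=\{(n_1,\dots,n_k)\in T:n_i<m_i\text{ for all }i\le k\}
\]
is finitely branching and well-founded, hence finite by K\"onig's lemma. Choose
$J\ge1$ exceeding the lengths of its members. For $s\in T$, let $j(s)-1$ be the
length of the longest initial segment of $s$ in $T'$, or zero if there is none.
Then $j(s)\le J$, and Proposition~\ref{prop:lower} applies to $s$ with $j=j(s)$ and
$n=m_j$. Sum first over the $s$ with a given value of $j(s)$, and then over $j$.
For $f\in\Sigma-\Sigma$ we obtain
\[
 \sum_{s\in T}\sigma_s(f)\le\sum_{j=1}^J\big(2^{-j}\varepsilon+C_{j,m_j}\|f\|_r\big),
 \qquad\text{so}\qquad\|f\|_T\le\varepsilon+C_\varepsilon\|f\|_0.
\]
Therefore every sequence in $\Sigma$ which is Cauchy for $\|\cdot\|_0$ is Cauchy in
$X_T$, and $\Sigma$ is precompact in $X_T$.

The set of well-founded trees is complete coanalytic, and hence not analytic
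\cite[Theorem~27.1]{Kechris}. Continuous preimages of analytic sets are analytic,
so no set $\mathcal A$ as in the statement exists.
\end{proof}

\begin{remark}
The complexity found in Theorem~\ref{thm:trees} is exact. Let $X\supseteq\cS$ be an
order continuous, translation-invariant quasi-Banach lattice. Then $\cS$ is dense
and translations are strongly continuous. So the Kolmogorov--Riesz property fails
if and only if $\cS$ contains a bounded, uniformly separated sequence with common
bounded support which is equicontinuous along dyadic rational translations. This is
an analytic condition on $c(X)$. Among these lattices, the Kolmogorov--Riesz
property is therefore complete coanalytic.
\end{remark}

\end{document}
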